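\documentclass[10pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}

\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}

\numberwithin{equation}{section}

\title[A short proof of stabilization]{A short proof of uniform stabilization\\ for the signed porous medium equation\\ below the first excited level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco and Volzone proved that a possibly sign-changing solution of the Porous Medium Equation in a bounded domain, with zero boundary values and small initial energy, converges uniformly after rescaling to a constant sign profile. We give a short proof of their theorem, which starts from the definition of weak solution and needs no approximation scheme, comparison principle or parabolic regularity theory. It consists of two differential relations. The first one, for a dual energy, identifies the limit. The second one, for a truncation at a moving level, makes the convergence uniform.
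\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Overview}
Fix $m>1$ and write $\Phi(s)=|s|^{m-1}\,s$. The subject of this note is the Dirichlet problem for the {\it Porous Medium Equation} (PME) in an open bounded set $\Omega\subset\mathbb{R}^N$,
\begin{equation}\label{PME}
\left\{\begin{array}{rcll}
\partial_t u&=&\Delta \Phi(u), & \mbox{ in } Q:=\Omega\times (0,+\infty),\\
u&=&0, & \mbox{ on } \partial\Omega\times(0,+\infty),\\
u(\cdot,0)&=&u_0,& \mbox{ in } \Omega,
\end{array}
\right.
\end{equation}
where $u_0$ may change sign. Throughout,
\[
\alpha=\frac{1}{m-1}\qquad\mbox{ and }\qquad q=\frac{m+1}{m}\in(1,2).
\]
The function $t^{-\alpha}\,U(x)$ solves the PME exactly when $\psi=\Phi(U)$ solves the {\it sublinear Lane-Emden equation}
\begin{equation}\label{LE}
-\Delta\psi=\alpha\,|\psi|^{q-2}\,\psi,\qquad \mbox{ in }\Omega.
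\end{equation}
For nontrivial $u_0\ge 0$, the positive solution of \eqref{LE} describes the behavior of $u$ for large times. This goes back to Aronson and Peletier \cite{AP}. V\'azquez \cite{Va} gave a proof by monotonicity, and also treated signed data for $N=1$.

For signed data in any dimension, Brasco and Volzone \cite{BV} obtained convergence under a smallness condition on the energy of $u_0$. Their method was carried over to the fractional PME by Franzina and Volzone \cite{FV}, with convergence in $L^{m+1}(\Omega)$. Our purpose is to reprove the theorem of \cite{BV}, uniform convergence included, by more elementary means.

\subsection{Main result}
The weak solutions of \eqref{LE} in $W^{1,2}_0(\Omega)$ are the critical points of
\[
\mathfrak{F}(\varphi)=\frac{1}{2}\,\int_\Omega |\nabla \varphi|^2\,dx-\frac{\alpha}{q}\,\int_\Omega |\varphi|^q\,dx,\qquad \varphi\in W^{1,2}_0(\Omega),
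\]
which is the functional $\mathfrak{F}_{q,\alpha}$ of \cite{BV}. Its {\it ground state level} and {\it first excited level} are
\[
\Lambda_1=\min_{W^{1,2}_0(\Omega)}\mathfrak{F}\qquad\mbox{ and }\qquad \Lambda_2=\inf\Big\{\lambda>\Lambda_1\,:\,\lambda \mbox{ is a critical value of }\mathfrak{F}\Big\}.
\]

\begin{teo}[{\cite[Theorem 1.1]{BV}}]\label{teo:main}
Let $m>1$ and let $\Omega\subset\mathbb{R}^N$ be open, bounded and connected, with $C^1$ boundary. Let $u$ be the weak solution of \eqref{PME}, where $u_0\in L^{m+1}(\Omega)$ is such that
\begin{equation}\label{small}
\Phi(u_0)\in W^{1,2}_0(\Omega)\qquad\mbox{ and }\qquad \mathfrak{F}(\Phi(u_0))<\Lambda_2.
\end{equation}
Then
\[
\lim_{t\to+\infty}\|t^\alpha\,u(\cdot,t)-U\|_{L^\infty(\Omega)}=0
\]
for some $U\in C(\overline\Omega)\setminus\{0\}$, and $\Phi(U)$ is either $w$ or $-w$, where $w$ is the unique positive minimizer of $\mathfrak{F}$.
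\end{teo}

\begin{oss}[On the assumptions]
The proof gives slightly more. The regularity of $\partial\Omega$ serves only to make $U$ continuous up to the boundary. Condition \eqref{small} is used only through its consequence $\mathfrak{G}(u_0)<\Lambda_2$, where $\mathfrak{G}$ is defined in \eqref{G} below. This weaker condition makes sense for every $u_0\in L^{m+1}(\Omega)$.

The gap $\Lambda_1<\Lambda_2$, deduced in \cite{BV} from \cite{BDF}, shows that \eqref{small} can be fulfilled. It is not needed to prove the theorem. We do not discuss the separate criterion of \cite{BV} for choosing between $w$ and $-w$.
\end{oss}

\subsection{Methods of proof}
As usual, we study $v(x,t)=e^{\alpha t}\,u(x,e^t-1)$, which solves $\partial_t v=\Delta\Phi(v)+\alpha\,v$. The proofs in \cite{BV,FV} rest on the decay of $\mathfrak{F}(\Phi(v))$. Formally this comes from testing with $\partial_t\Phi(v)$, which is not admissible for a weak solution. Hence the solution has to be rebuilt by approximation: through uniformly parabolic problems on smooth subdomains in \cite{BV}, through time discretization in \cite{FV}. In \cite{BV} the $\omega$-limit set is then identified following Langlais and Phillips \cite{LP}, and for uniform convergence the reader is referred to \cite[Chapter 20]{VaBook}. We replace all this with two observations.

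\vskip.2cm\noindent
{\it A dual energy.} We never differentiate $\mathfrak{F}(\Phi(v))$. We use instead a functional $\mathfrak{G}$ containing no gradients, which satisfies
\[
\frac{d}{dt}\mathfrak{G}(v)=-\alpha\,\|\partial_t v\|_{W^{-1,2}}^2\qquad\mbox{ and }\qquad \mathfrak{F}(\Phi(v))=\mathfrak{G}(v)+\frac12\,\|\partial_t v\|_{W^{-1,2}}^2.
\]
The first identity requires testing with $\Phi(v)$ only, and the second one is the expansion of a square. Thus $\mathfrak{G}$ starts below $\Lambda_2$, decreases, and agrees with $\mathfrak{F}$ at stationary states. It follows that $\Phi(v)$ is close to $\pm w$ in $L^q(\Omega)$ at the times when $\partial_t v$ is small.

\vskip.2cm\noindent
{\it A moving level.} Starting at such a time $s$, we measure the excess of $\Phi(v)$ over the rising level $\pm w+K\,(t-s)$ by a suitable integral $y(t)$. The motion of the level acts as an absorption term, and Sobolev's inequality leads to $y'\le -c\,y^{1-\sigma}$ with $0<\sigma<1$. So $y$ vanishes after a short time, which is an $L^\infty$ estimate. It also covers the times when $\partial_t v$ is not known to be small, so that no compactness of the orbit is needed.

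\vskip.2cm
The tools have a long history. The $W^{-1,2}$ gradient flow structure of the PME is due to Brezis \cite{Br1}, and $\mathfrak{G}$ is the dual of $\mathfrak{F}$ in the sense of Toland \cite{To}, up to scaling. The first identity above is a case of the dissipation identity for rescaled homogeneous gradient flows in Bungert and Burger \cite[Section 2.1]{BB}, where it serves to show that asymptotic profiles are eigenfunctions. Selecting times of small dissipation is customary for fast diffusion, see \cite{BH,AK}. The second observation is a continuous form of De Giorgi's truncation method, combined with the energy method for extinction in finite time \cite{ADS}. Time-dependent levels appear, within an iteration, in Kassmann and Weidner \cite{KW}. What we add is the use of $\mathfrak{G}$ to handle the threshold \eqref{small}, and the iteration-free estimate of Proposition \ref{prop:level}.

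\subsection{Plan of the paper}
Section \ref{sec:2} fixes the setting and introduces $\mathfrak{G}$. Section \ref{sec:3} contains the elliptic facts. The two observations above are proved in Section \ref{sec:4} and combined in Section \ref{sec:5}. A standard chain rule is proved in Appendix \ref{app}. Besides textbook properties of Sobolev spaces, the only result used without proof is Theorem \ref{teo:linear}, on linear elliptic equations.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
From now on $\Omega$ is open, bounded and connected. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $a_+=\max\{a,0\}$. The exponents $m+1$ and $q$ are conjugate. The inverse of $\Phi$ is $\Psi(s)=|s|^{q-2}\,s$, and
\begin{equation}\label{holder}
|\Psi(a)-\Psi(b)|\le 2\,|a-b|^\frac{1}{m},\qquad \mbox{ for } a,b\in\mathbb{R}.
\end{equation}
Indeed, if $ab\ge0$ this follows from the subadditivity of $s\mapsto s^{1/m}$, while if $ab<0$ we have $|a|,|b|\le|a-b|$.

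We set $p=2+2/N>2$. By the inequalities of Poincar\'e and Sobolev, there are $\lambda_1,S>0$ such that
\begin{equation}\label{sobolev}
\lambda_1\,\|\varphi\|_2^2\le\|\nabla\varphi\|_2^2\qquad\mbox{ and }\qquad \|\varphi\|_p^p\le S\,\|\nabla\varphi\|_2^p,\qquad\mbox{ for }\varphi\in W^{1,2}_0(\Omega).
\end{equation}
We give $W^{1,2}_0(\Omega)$ the norm $\|\nabla\varphi\|_2$ and call $H=W^{-1,2}(\Omega)$ its dual, with pairing $\langle\cdot,\cdot\rangle$, norm $\|\cdot\|_*$ and scalar product $(\cdot,\cdot)_*$. Since $-\Delta:W^{1,2}_0(\Omega)\to H$ is the Riesz isometry,
\begin{equation}\label{riesz}
\|\Delta\varphi\|_*=\|\nabla\varphi\|_2\qquad\mbox{ and }\qquad (f,-\Delta\varphi)_*=\langle f,\varphi\rangle,\qquad\mbox{ for } f\in H,\ \varphi\in W^{1,2}_0(\Omega).
\end{equation}
The embedding $W^{1,2}_0(\Omega)\hookrightarrow L^q(\Omega)$ is compact. By duality, $L^{m+1}(\Omega)$ embeds continuously in $H$.

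\subsection{Weak solutions to the PME}
Our notion of solution is that of \cite{BV}.

\begin{defi}\label{defi:weak}
A {\it weak solution} of \eqref{PME} is a function $u\in C([0,+\infty);L^{m+1}(\Omega))$, with $u(\cdot,0)=u_0$ and $\Phi(u)\in L^2_{\rm loc}([0,+\infty);W^{1,2}_0(\Omega))$, which satisfies $\partial_t u=\Delta\Phi(u)$ in the sense of distributions in $Q$.
\end{defi}

For existence and uniqueness, see \cite[Chapters 5 and 6]{VaBook}. Our argument applies to any function with the properties in Definition \ref{defi:weak}.

\subsection{The dual energy}
For $f\in L^{m+1}(\Omega)$, we define
\begin{equation}\label{G}
\mathfrak{G}(f)=\frac{\alpha}{m+1}\,\|f\|_{m+1}^{m+1}-\frac{\alpha^2}{2}\,\|f\|_*^2.
\end{equation}
This functional is continuous on $L^{m+1}(\Omega)$. Since $\|f\|_*\le C\,\|f\|_{m+1}$ and $m+1>2$, it is bounded from below and its sublevel sets are bounded in $L^{m+1}(\Omega)$.

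\begin{lm}\label{lm:square}
If $f\in L^{m+1}(\Omega)$ and $\Phi(f)\in W^{1,2}_0(\Omega)$, then
\[
\mathfrak{F}(\Phi(f))=\mathfrak{G}(f)+\frac12\,\|\Delta\Phi(f)+\alpha\,f\|_*^2.
\]
\end{lm}
\begin{proof}
Let $\varphi=\Phi(f)$, so that $f\,\varphi=|f|^{m+1}=|\varphi|^q$. By \eqref{riesz},
\[
\frac12\,\|\Delta\varphi+\alpha\,f\|_*^2=\frac12\,\|\nabla\varphi\|_2^2-\alpha\,\|\varphi\|_q^q+\frac{\alpha^2}{2}\,\|f\|_*^2.
\]
Add $\mathfrak{G}(f)$ and use $1-1/(m+1)=1/q$.
\end{proof}

\section{The ground state level}\label{sec:3}

We quote the following from \cite[Theorems 8.15, 8.19, 8.22 and 8.29]{GT}. For $N=1$ it is elementary.

\begin{teo}\label{teo:linear}
Let $\psi\in W^{1,2}_0(\Omega)$ be a weak solution of $-\Delta\psi=c\,\psi+g$, with $c,g\in L^\infty(\Omega)$. Then $\psi\in L^\infty(\Omega)\cap C(\Omega)$, and $\psi\in C(\overline\Omega)$ if $\partial\Omega$ is $C^1$. If in addition $\psi\ge0$ and $-\Delta\psi\ge 0$, then either $\psi\equiv0$ or $\psi>0$ in $\Omega$.
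\end{teo}

This applies to every weak solution $\psi\in W^{1,2}_0(\Omega)$ of \eqref{LE}: take $c=\alpha\,|\psi|^{q-2}$, $g=0$ where $|\psi|>1$, and $c=0$, $g=\alpha\,\Psi(\psi)$ elsewhere. The next fact is classical, compare \cite{BO}.

\begin{prop}\label{prop:min}
The minimizers of $\mathfrak{F}$ are $w$ and $-w$, for a single positive function $w\in L^\infty(\Omega)$. If $\partial\Omega$ is $C^1$, then $w\in C(\overline\Omega)$.
\end{prop}
\begin{proof}
As $q<2$, the Direct Method provides a minimizer, and $\Lambda_1<0$ because $\mathfrak{F}(t\,\varphi)<0$ for $\varphi\not\equiv0$ and small $t>0$. If $\psi$ is a minimizer, so is $|\psi|$, and both solve \eqref{LE}. By Theorem \ref{teo:linear}, $\psi$ has the stated regularity and $|\psi|>0$ in $\Omega$. Being continuous on a connected set, $\psi$ has constant sign.

Let $w_1,w_2$ be positive minimizers, and set $a=\min\{w_1,w_2\}$ and $b=\max\{w_1,w_2\}$. Then $\mathfrak{F}(a)+\mathfrak{F}(b)=\mathfrak{F}(w_1)+\mathfrak{F}(w_2)=2\,\Lambda_1$, so $a$ and $b$ are minimizers too. Testing the equation of each with the other gives
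\[
\int_\Omega a\,b\,(a^{q-2}-b^{q-2})\,dx=0.
\]
Since $0<a\le b$ and $q<2$, this forces $a=b$, that is $w_1=w_2$.
\end{proof}

Below the level $\Lambda_2$, almost stationary states are close to a ground state.

\begin{lm}\label{lm:PS}
Let $\{f_n\}_{n\in\mathbb{N}}\subset L^{m+1}(\Omega)$ be such that $\Phi(f_n)\in W^{1,2}_0(\Omega)$ and
\[
\sup_{n\in\mathbb{N}}\mathfrak{G}(f_n)<\Lambda_2,\qquad \lim_{n\to\infty}\|\Delta\Phi(f_n)+\alpha\,f_n\|_*=0.
\]
Then there is $\psi\in\{w,-w\}$ such that, along a subsequence, $\Phi(f_n)\to\psi$ in $L^q(\Omega)$ and $f_n\to\Psi(\psi)$ in $L^{m+1}(\Omega)$.
\end{lm}
\begin{proof}
By the first assumption, $f_n$ is bounded in $L^{m+1}(\Omega)$, hence in $H$. By the second one, $\|\nabla\Phi(f_n)\|_2=\|\Delta\Phi(f_n)\|_*$ is then bounded. So a subsequence of $\Phi(f_n)$ converges to some $\psi$, weakly in $W^{1,2}_0(\Omega)$ and strongly in $L^q(\Omega)$. By \eqref{holder}, $f_n\to\Psi(\psi)$ in $L^{m+1}(\Omega)$. In the limit we get $\Delta\psi+\alpha\,\Psi(\psi)=0$. Thus $\psi$ is a critical point of $\mathfrak{F}$, and Lemma \ref{lm:square} gives
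\[
\mathfrak{F}(\psi)=\mathfrak{G}(\Psi(\psi))=\lim_{n\to\infty}\mathfrak{G}(f_n)<\Lambda_2.
\]
By the definition of $\Lambda_2$ we must have $\mathfrak{F}(\psi)=\Lambda_1$, and Proposition \ref{prop:min} applies.
\end{proof}

\section{Estimates for the rescaled problem}\label{sec:4}

Let $u$ be a weak solution of \eqref{PME} and set
\[
v(t)=e^{\alpha t}\,u(\cdot,e^t-1),\qquad\mbox{ for } t\ge0.
\]
Then $v\in C([0,+\infty);L^{m+1}(\Omega))$, $\Phi(v)\in L^2_{\rm loc}([0,+\infty);W^{1,2}_0(\Omega))$ and $v(0)=u_0$. Since $\alpha+1=m\,\alpha$, we have
\begin{equation}\label{rescaled}
\partial_t v=\Delta\Phi(v)+\alpha\,v
\end{equation}
in the sense of distributions. The right-hand side belongs to $L^2_{\rm loc}([0,+\infty);H)$. By taking test functions of the form $\eta(t)\,\varphi(x)$ and using the density of $C^\infty_0(\Omega)$ in $W^{1,2}_0(\Omega)$, we see that $v\in W^{1,2}_{\rm loc}([0,+\infty);H)$ and that \eqref{rescaled} holds in $H$ for almost every $t$.

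\begin{prop}[Dissipation]\label{prop:diss}
For every $T>0$,
\[
\mathfrak{G}(v(T))+\alpha\,\int_0^T\|\partial_t v\|_*^2\,dt=\mathfrak{G}(u_0).
\]
In particular, $\mathfrak{G}(v(T))\le\mathfrak{G}(u_0)$ and $\partial_t v\in L^2((0,+\infty);H)$.
\end{prop}
\begin{proof}
We apply the chain rule of Lemma \ref{lm:chain} with $E(t,f)=\|f\|_{m+1}^{m+1}/(m+1)$ and $\theta=\Phi(v)$, and the usual rule for differentiating $\|v\|_*^2$. They show that $\mathfrak{G}(v)$ is locally absolutely continuous. By \eqref{riesz} and \eqref{rescaled},
\[
\frac{d}{dt}\mathfrak{G}(v)=\alpha\,\langle\partial_t v,\Phi(v)\rangle-\alpha^2\,(\partial_t v,v)_*=-\alpha\,\big(\partial_t v,\Delta\Phi(v)+\alpha\,v\big)_*=-\alpha\,\|\partial_t v\|_*^2.
\]
We integrate in time and recall that $\mathfrak{G}$ is bounded from below.
\end{proof}

The second estimate says that if $v$ is close to a ground state in an integral sense, then it is uniformly close to it a little later. Boundedness of $v$ is not assumed.

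\begin{prop}[Moving level estimate]\label{prop:level}
There exist $K,C_0,\sigma>0$, depending only on $N$, $m$ and $\Omega$, with the following property. Let $\psi\in\{w,-w\}$, $U=\Psi(\psi)$ and
\[
d(s)=\int_\Omega\big(v(s)-U\big)\,\big(\Phi(v(s))-\psi\big)\,dx.
\]
If $0\le s<T$ and $C_0\,d(s)^\sigma\le T-s\le 1/K$, then
\[
\|\Phi(v(T))-\psi\|_\infty\le K\,(T-s).
\]
\end{prop}
\begin{proof}
Replacing $(v,\psi)$ by $(-v,-\psi)$ preserves \eqref{rescaled} and $d(s)$. So it is enough to prove that $\Phi(v(T))\le\psi+K\,(T-s)$. The constant $K$ will be fixed in Step 2.

\vskip.2cm\noindent
{\bf Step 1: the truncated energy.} For $r,\ell\in\mathbb{R}$, let
\[
B(r,\ell)=\int_{-\infty}^r\big(\Phi(\rho)-\ell\big)_+\,d\rho.
\]
The integrand is nondecreasing in $\rho$, and it is positive exactly for $\rho>\Psi(\ell)$. Hence $B$ is convex in $r$, it vanishes only if $\Phi(r)\le\ell$, and
\begin{equation}\label{B}
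\partial_r B=\big(\Phi(r)-\ell\big)_+,\qquad \partial_\ell B=-\big(r-\Psi(\ell)\big)_+,\qquad 0\le B\le \big(r-\Psi(\ell)\big)_+\,\big(\Phi(r)-\ell\big)_+.
\end{equation}
For $t\in[s,T]$, we set $k(t)=K\,(t-s)\in[0,1]$ and
\[
\theta=\big(\Phi(v)-\psi-k\big)_+,\qquad z=\big(v-\Psi(\psi+k)\big)_+,\qquad y(t)=\int_\Omega B\big(v(t),\psi+k(t)\big)\,dx.
\]
By \eqref{B}, we have $y\le\int_\Omega z\,\theta\,dx$, and in particular $y(s)\le d(s)$. Our goal is to show that $y(T)=0$.

Since $k\ge0$, we have $\theta\in L^2((s,T);W^{1,2}_0(\Omega))$. By \eqref{B} and the boundedness of $\psi$, Lemma \ref{lm:chain} applies to $E(t,f)=\int_\Omega B(f,\psi+k(t))\,dx$. Also, \eqref{rescaled} and \eqref{LE} give $\partial_t v=\Delta(\Phi(v)-\psi)+\alpha\,(v-U)$. Therefore $y$ is absolutely continuous and
\begin{equation}\label{yprime}
y'=\langle\partial_t v,\theta\rangle-K\int_\Omega z\,dx=-\int_\Omega|\nabla\theta|^2\,dx+\alpha\int_\Omega(v-U)\,\theta\,dx-K\int_\Omega z\,dx.
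\end{equation}

\vskip.2cm\noindent
{\bf Step 2: choice of the speed.} As $m>1$, there is $R>0$ such that $2\,\alpha\,(r+1)^{1/m}\le\lambda_1\,r/2$ for all $r\ge R$. Let $M=\|w\|_\infty+R+1$, let $L$ be the Lipschitz constant of $\Phi$ on $[-\Psi(M),\Psi(M)]$, and put
\[
K=1+2\,\alpha\,(R+1)^\frac1m\,L.
\]
We claim that, pointwise,
\begin{equation}\label{absorb}
\alpha\,(v-U)\,\theta\le\frac{\lambda_1}{2}\,\theta^2+(K-1)\,z.
\end{equation}
This is trivial where $\theta=0$. Elsewhere $\Phi(v)-\psi=\theta+k\in(0,\theta+1]$, so \eqref{holder} gives $v-U\le2\,(\theta+1)^{1/m}$. Where $\theta\ge R$, the claim follows from the choice of $R$. Where $0<\theta<R$, both $\Phi(v)$ and $\psi+k$ lie in $[-M,M]$. Then $\theta\le L\,z$, and the claim follows from the choice of $K$.

Inserting \eqref{absorb} in \eqref{yprime} and using Poincar\'e's inequality, we obtain
\begin{equation}\label{decay}
y'\le-\frac{X}{2},\qquad\mbox{ where }\quad X=\int_\Omega|\nabla\theta|^2\,dx+\int_\Omega z\,dx.
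\end{equation}

\vskip.2cm\noindent
{\bf Step 3: extinction.} By \eqref{holder} we have $z\le2\,\theta^{1/m}$, so $z\,\theta\le2\,\theta^q$. Let $\delta>0$. Considering separately the cases $\theta\le\delta$ and $\theta>\delta$, and recalling that $q<p$, we get $z\,\theta\le\delta\,z+2\,\delta^{q-p}\,\theta^p$. Sobolev's inequality \eqref{sobolev} then gives
\[
y\le\int_\Omega z\,\theta\,dx\le\delta\,X+2\,S\,\delta^{q-p}\,X^\frac p2.
\]
If $X=0$, then $y=0$. Otherwise we balance the two terms by taking
\[
\delta=X^\varepsilon,\qquad\mbox{ with }\quad\varepsilon=\frac{p-2}{2\,(p-q+1)}>0.
\]
In both cases, $y\le(1+2\,S)\,X^{1+\varepsilon}$. Setting $\sigma=\varepsilon/(1+\varepsilon)$, we deduce from \eqref{decay} that
\[
y'\le-c\,y^{1-\sigma},\qquad\mbox{ a.\,e. in }(s,T),
\]
with $c=(1+2\,S)^{\sigma-1}/2$. Let $C_0=1/(c\,\sigma)$ and suppose that $y(T)>0$. Then $y\ge y(T)>0$ on $[s,T]$, so $(y^\sigma)'\le-1/C_0$ almost everywhere there. This yields
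\[
0<y(T)^\sigma\le d(s)^\sigma-\frac{T-s}{C_0}\le0,
\]
which is impossible. Hence $y(T)=0$, that is $\Phi(v(T))\le\psi+k(T)$ almost everywhere in $\Omega$.
\end{proof}

\section{Proof of the main result}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:diss}, Lemma \ref{lm:square} and \eqref{small},
\begin{equation}\label{below}
\mathfrak{G}(v(t))\le\mathfrak{G}(u_0)\le\mathfrak{F}(\Phi(u_0))<\Lambda_2,\qquad\mbox{ for every }t\ge0.
\end{equation}
We first show that
\[
D(t):=\min_{\psi\in\{w,-w\}}\|\Phi(v(t))-\psi\|_\infty\in[0,+\infty]
\]
tends to $0$ as $t\to+\infty$. Fix $0<h\le1/(2K)$, and take $t_n\to+\infty$ such that $D(t_n)$ tends to $\limsup_{t\to+\infty}D(t)$. By Proposition \ref{prop:diss}, the integral of $\|\partial_t v\|_*^2$ over $[t_n-2h,t_n-h]$ tends to $0$. So we can pick $s_n$ in this interval with
\[
\Phi(v(s_n))\in W^{1,2}_0(\Omega)\qquad\mbox{ and }\qquad\lim_{n\to\infty}\|\Delta\Phi(v(s_n))+\alpha\,v(s_n)\|_*=0.
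\]
In view of \eqref{below}, Lemma \ref{lm:PS} applies to $f_n=v(s_n)$. Along a subsequence and for some $\psi\in\{w,-w\}$, we thus have
\[
d(s_n)\le\|v(s_n)-\Psi(\psi)\|_{m+1}\,\|\Phi(v(s_n))-\psi\|_q\longrightarrow0.
\]
For $n$ large in this subsequence, $C_0\,d(s_n)^\sigma\le h\le t_n-s_n\le2\,h\le1/K$, and Proposition \ref{prop:level} gives $D(t_n)\le2\,K\,h$. Hence $\limsup_{t\to+\infty}D(t)\le2\,K\,h$. Since $h$ can be taken arbitrarily small, $D(t)\to0$.

By \eqref{holder}, there are signs $\kappa(t)\in\{1,-1\}$ such that $\|v(t)-\kappa(t)\,\Psi(w)\|_\infty\to0$. In particular,
\[
\int_\Omega v(t)\,dx=\kappa(t)\int_\Omega\Psi(w)\,dx+o(1),\qquad\mbox{ as }t\to+\infty.
\]
The left-hand side is continuous in $t$ and $\int_\Omega\Psi(w)\,dx>0$. So $\kappa(t)$ equals a constant $\kappa$ for large $t$, and $v(t)$ converges in $L^\infty(\Omega)$ to $U=\kappa\,\Psi(w)$. We have $\Phi(U)=\kappa\,w$, and $U\in C(\overline\Omega)\setminus\{0\}$ by Proposition \ref{prop:min}. Finally,
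\[
t^\alpha\,u(\cdot,t)=\left(\frac{t}{1+t}\right)^\alpha v\big(\log(1+t)\big)\longrightarrow U,\qquad\mbox{ in }L^\infty(\Omega),
\]
as $t\to+\infty$.
\end{proof}

\appendix

\section{A chain rule}\label{app}

The following lemma is a variant of \cite[Lemme 3.3]{Br2} and \cite[Lemma 1.5]{AL}, and it is proved by the usual convexity argument.

\begin{lm}\label{lm:chain}
Let $v\in C([a,b];L^{m+1}(\Omega))\cap W^{1,2}((a,b);H)$ and $\theta\in L^2((a,b);W^{1,2}_0(\Omega))$. Let $E:[a,b]\times L^{m+1}(\Omega)\to\mathbb{R}$ be continuous together with $\partial_t E$. Assume that, for almost every $t$,
\begin{equation}\label{subgradient}
E(t,f)\ge E(t,v(t))+\langle f-v(t),\theta(t)\rangle,\qquad\mbox{ for all }f\in L^{m+1}(\Omega).
\end{equation}
Then $y(t)=E(t,v(t))$ is absolutely continuous on $[a,b]$, and
\begin{equation}\label{chain}
y'(t)=\langle\partial_t v(t),\theta(t)\rangle+(\partial_t E)(t,v(t)),\qquad\mbox{ for a.\,e. }t\in(a,b).
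\end{equation}
\end{lm}
\begin{proof}
Let $a<b'<b$ and $0<h<b-b'$. We use \eqref{subgradient} at time $t$ with $f=v(t+h)$, and at time $t+h$ with $f=v(t)$. For almost every $t\in(a,b')$, this gives
\[
\begin{split}
y(t+h)-y(t)&\ge\langle v(t+h)-v(t),\theta(t)\rangle+\int_t^{t+h}(\partial_t E)(\tau,v(t+h))\,d\tau,\\
y(t+h)-y(t)&\le\langle v(t+h)-v(t),\theta(t+h)\rangle+\int_t^{t+h}(\partial_t E)(\tau,v(t))\,d\tau.
\end{split}
\]
Divide by $h$ and let $h\to0$. The difference quotients of $v$ converge to $\partial_t v$ in $L^2((a,b');H)$, and $\theta(\cdot+h)\to\theta$ in $L^2((a,b');W^{1,2}_0(\Omega))$. Moreover, $\partial_t E$ is uniformly continuous on the compact set $[a,b]\times v([a,b])$. So both bounds converge in $L^1((a,b'))$ to the right-hand side of \eqref{chain}. The latter belongs to $L^1((a,b))$, and we have shown that it is the distributional derivative of the continuous function $y$.
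\end{proof}

\end{document}
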